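# Fusion Residues at Large Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which WZW fusion rules arise, at large level, by perturbing the chiral ring of a quasihomogeneous Landau–Ginzburg (LG) superpotential. Such perturbations are known for $SU(N)$ and $Sp(N)$ at every level. We prove that for each other simple group they exist at only finitely many levels. Nothing is assumed about the number of fields, their charges, the form of the perturbation or the topological metric. In particular, Intriligator's extra symmetry of the fusion rules is not a sufficient condition: $Spin(N)$ with $N\ge7$, $E_6$ and $E_7$ have it at every level and are still excluded.

## 1. Introduction

The Verlinde dimensions of a rational conformal field theory [1] and the correlators of a topological LG theory [2] are both sums over a finite set of vacua:

$$\dim\mathcal H(g;i_1,\dots,i_m)=\sum_p S_{0p}^{\,2-2g}\prod_a\frac{S_{i_ap}}{S_{0p}},\qquad \langle\mathcal O\rangle_g=\sum_{dW=0}\big(\pm\det\partial_i\partial_jW\big)^{g-1}\mathcal O .$$

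Intriligator [3] asked when the second sum computes the first. In his setting $W$ is a perturbation of a quasihomogeneous superpotential, and the chiral primaries deform into the primaries of the rational theory. Taking the topological metric to be unchanged, he found that the field of top charge must be a simple current. The LG correlators are then the Verlinde dimensions twisted by that current. Here we find when this setting actually occurs for the WZW theory $G_k$ at large level.

Give fields $X_1,\dots,X_N$ positive degrees $w_i$. An *LG presentation* of $G_k$ consists of:

- a polynomial $W=W^o+(\text{terms of degree}<1)$, where $W^o$ is quasihomogeneous of degree $1$ with an isolated critical point;
- polynomials $\phi_\lambda$, one for each primary $\lambda$, which obey the fusion rules modulo $dW$ and whose leading parts form a basis of the Milnor ring $\mathbb C[X]/(dW^o)$.

The *charge* of $\lambda$ is $q(\lambda)=\deg\phi_\lambda$. We do not require the metric to be unchanged.

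**Theorem.** *Let $G$ be a compact, simple, simply connected group. If $G$ is $SU(n+1)$ or $Sp(n)$, then $G_k$ has an LG presentation for every $k$. For any other $G$, it has one for only finitely many $k$.*

The first statement is known. It is due to Gepner [4] for $SU(n+1)$, and to Bourdeau, Mlawer, Riggs and Schnitzer [5] and Gepner and Schwimmer [6] for $Sp(n)$. In both cases $W^o$ is a Grassmannian superpotential and the leading parts are the Schubert classes. The second statement is our result.

If the condition on leading parts is dropped, potentials exist for every rational theory, as shown by Aharony [7] following Di Francesco and Zuber [8]. Mlawer, Riggs and Schnitzer [9] obtained certain quotients of orthogonal fusion rings from perturbed Grassmannian potentials. They noted as open the question of which fusion rings can be reached smoothly from a superconformal point.

The closest earlier result is that of Bouwknegt and Ridout [10]. They showed that, outside $SU(n+1)$ and $Sp(n)$, potentials of the particular form $\sum_\mu e^{(k+h^\vee)\mu}$ cannot work at all levels. The theorem above covers all perturbed quasihomogeneous potentials, in any number of variables. Whether fusion rings are complete intersections over $\mathbb Z$ is a separate question; see [11] for recent work.

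The proof studies the charge as $k\to\infty$. Section 2 collects the facts we need. Section 3 shows that the number of fields stays bounded and that exactly $\operatorname{rank}G$ of them become light. In section 4 the charge converges to a length function on the group. Section 5 shows that the remaining fields affect this function only through the center. Section 6 compares the result with the LG Poincaré polynomial, and section 7 concludes.

## 2. Chiral Rings, Fusion Rules and Conjugacy Classes

Let $F$ be the complex fusion ring of $G_k$, with a given LG presentation. Fields with $w_i\ge\frac12$ are massive and can be integrated out: one with $w_i>\frac12$ is a Lagrange multiplier, and for $w_i=\frac12$ one completes a square. So we take all $w_i<\frac12$, and $W^o$ has no quadratic terms.

The leading parts of some $N$ primaries generate the Milnor ring. We use these primaries as coordinates, so that each $X_i$ is a primary of charge $w_i$.

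Put $R_i=\partial_iW$. The leading parts $\partial_iW^o$ form a regular sequence. Hence every polynomial of degree $\le d$ that vanishes in $F$ has the form

$$\sum_i h_iR_i,\qquad \deg h_i\le d-(1-w_i).\tag{2.1}$$

We say that a primary *occurs* in a product if its coefficient there is positive. The following facts are then immediate.

**(A)** The primaries of charge $\le d$ and the monomials of degree $\le d$ span the same subspace of $F$. So these primaries are exactly those occurring in these monomials, and $q$ is subadditive under fusion.

**(B)** No nonzero polynomial of degree $\le\frac12$ vanishes in $F$.

**(C)** The Poincaré polynomial is

$$\sum_\lambda e^{-uq(\lambda)}=\prod_i\frac{1-e^{-(1-w_i)u}}{1-e^{-w_iu}} .\tag{2.2}$$

Thus there are $\prod_i(1/w_i-1)$ primaries. Their charges lie in $[0,\hat c]$, where $\hat c=\sum_i(1-2w_i)$, and are symmetric about $\hat c/2$. Expanding the logarithm of (2.2) gives the known value $\hat c/12$ for their variance [12].

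Now let $G$ have rank $n$, center $Z$, weight lattice $P$, root lattice $Q$, Weyl group $\mathcal W$ and complexified representation ring $R(G)$. Long roots have squared length $2$. Write $e(v)=\exp(2\pi iv)$. Each $g\in G$ is conjugate to $e(\bar g)$ for a unique point $\bar g$ of the alcove $\mathcal A$. We denote its class by $C(g)$ or $C(\bar g)$.

The primaries are the weights in $k\mathcal A$. The central elements $z$ correspond to the *special* vertices of $\mathcal A$, those whose node has mark $1$. The simple current $J_z=k\bar z$ permutes the primaries by the same affine isometry by which $z$ permutes the classes.

We use four published results.

**(F1)** (Kac–Walton; see [13].) Define the $R(G)$-linear map $D:\mathbb C[P]\to R(G)$ by
$$D(e^\nu)=\frac{\sum_{\sigma\in\mathcal W}\det(\sigma)\,e^{\sigma(\nu+\rho)}}{\sum_{\sigma\in\mathcal W}\det(\sigma)\,e^{\sigma\rho}}.$$
The ring $F$ is a quotient of $R(G)$. In it, $D(e^\nu)$ is plus or minus the primary in the shifted affine Weyl orbit of $\nu$, or zero if there is none. Fusion respects classes in $P/Q$, and fusion coefficients do not exceed tensor product multiplicities.

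**(F2)** ([14].) If $\nu$ occurs in $\lambda_1\times\dots\times\lambda_m$ at level $k$, and $\nu'$ occurs in $\lambda_1'\times\dots\times\lambda_m'$ at level $k'$, then $\nu+\nu'$ occurs in $(\lambda_1+\lambda_1')\times\dots\times(\lambda_m+\lambda_m')$ at level $k+k'$.

**(F3)** ([15].) We have $C(\nu/k)\subset C(\lambda_1/k)\cdots C(\lambda_m/k)$ if and only if, for some $L\ge1$, $L\nu$ occurs in $L\lambda_1\times\dots\times L\lambda_m$ at level $Lk$. The tuples of alcove points satisfying such an inclusion form a rational convex polytope.

**(F4)** A product of two non-central classes contains infinitely many classes [16]. All sufficiently high powers of a non-central class have nonempty interior [17].

Below, $c$ and $C$ are positive constants independent of $k$. Define the *size* $|\lambda|$ as the distance from $\lambda$ to the nearest simple current. By (F1), size is subadditive under fusion. At most $C(t+1)^n$ primaries have size $\le t$, and the total number of primaries is of order $k^n$.

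We claim that there is an integer $C_0$, depending only on $G$, such that

$$\text{at least } c\,|\lambda|^n \text{ distinct primaries occur in }\lambda^{C_0}.\tag{2.3}$$

To see this, consider the finitely many affine weights $b=\Lambda_i$ with $i$ not special, and $b=\Lambda_i+\Lambda_j$ with $i\ne j$ both special. Each defines a non-central class. By (F2)–(F4) there are $C_0$ and $L$ such that, for each $b$, the $C_0$-th power of the primary $Lb$ at its own level contains $n+1$ affinely independent weights.

The size of $\lambda$ is at most $C$ times the sum of its affine Dynkin labels, omitting the largest special label. So some $b$ can be subtracted at least $c|\lambda|$ times from $\lambda$, leaving a dominant affine weight. Group these copies into $m$ blocks $Lb$, leaving fewer than $L$ over. Then (F2) produces $\binom{m+n}{n}$ distinct primaries in $\lambda^{C_0}$, which proves (2.3).

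## 3. Counting the Fields

From now on $G$ is not $SU(n+1)$ or $Sp(n)$, and we suppose that $G_k$ has an LG presentation for infinitely many $k$. We pass to subsequences freely, and fix $k$ modulo $|Z|$.

**The number of fields is bounded.** Some primary has size $\ge ck$, and it occurs in a monomial of degree $\le\hat c$. Split this monomial into $8C_0$ factors, each of degree at most $\hat c/(8C_0)+\frac12$. By subadditivity of size, one factor contains a primary of size $\ge c'k$.

By (2.3), a fixed positive fraction of all primaries therefore have charge at most $\hat c/8+C_0/2$. The mean charge is $\hat c/2$ and the variance is $\hat c/12$. Chebyshev's inequality now shows that $\hat c$ is bounded.

Next we argue as in [18]. Restrict to the subspace spanned by the fields with $w_i>\frac13$. The derivatives of $W^o$ in these fields vanish there, since they have degree $<\frac23$ and no linear terms. The critical point is isolated, so there are at least as many fields with $w_i\le\frac13$. Each of those contributes at least $\frac13$ to $\hat c$. Hence $N\le6\hat c$.

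We may thus assume that $N$ is constant and that all $w_i$ converge. The *light* fields $x_1,\dots,x_{n'}$ are those whose charges tend to zero. The *heavy* fields $y_j$ have charges tending to $a_j\in(0,\frac12]$. By (C),

$$\prod_{\text{light}}\frac1{w_i}\asymp k^n .\tag{3.1}$$

**At most $n$ fields are light.** By (B) and (3.1), there are at least $ck^n$ linearly independent light monomials of degree $\le\frac12$. So one of them contains a primary of size $\ge c'k$.

Fix a large integer $m$ and split this monomial into $m$ factors of degree $\le1/m$. Then (2.3) gives at least $c(k/m)^n$ primaries of charge $\le C_0/m$. On the other hand, monomials of degree $\le C_0/m$ are light, and for large $k$ there are at most $Cm^{-n'}k^n$ of them. The constants do not depend on $m$, so $n'\le n$.

**Exactly $n$ fields are light.** Let $w_1$ be the smallest charge. Let $I$ be the set of $i$ for which $w_i/w_1$ stays bounded; we may assume that the other ratios tend to infinity.

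For $i\in I$, the power $X_i^{C_0}$ contains boundedly many primaries, by (A). So $|X_i|$ is bounded, by (2.3). We may therefore assume that $X_i=J_{z_i}\times\lambda_i$ with $z_i$ and $\lambda_i$ independent of $k$. Here $\lambda_i\ne0$, since otherwise $X_i^{|Z|}=1$ would contradict (B).

The ring $\tilde R=R(G)\otimes\mathbb C[Z]$ has basis $z\otimes\chi_\lambda$ and maps to $F$. For large $k$, any fixed finite set of basis elements goes to distinct primaries. Put $\tilde X_i=z_i\otimes\chi_{\lambda_i}$, and let $\mathcal T$ be the set of basis elements occurring in monomials in the $\tilde X_i$. It contains every $\chi_\mu$ with $\mu\in Q$, because $\tilde X_1^{|Z|}$ is the character of a faithful representation of $G/Z$.

Each $\tau\in\mathcal T$ has charge $O(w_1)$. By (A), it is a polynomial of bounded order in the $X_i$ with $i\in I$, and for large $k$ this identity lifts to $\tilde R$. By (B), the $\tilde X_i$ are algebraically independent. So the span of $\mathcal T$ is a polynomial ring with

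$$R(G/Z)\subset\mathbb C[\tilde X_i:i\in I]\subset\tilde R .$$

Since $\tilde R$ is finite over $R(G/Z)$, this gives $|I|=n$. The light fields are therefore exactly those in $I$. By (3.1) we may assume that $kw_i\to e_i$ with $0<e_i<\infty$.

**Small charges are linear.** Give $\tilde X_i$ the degree $e_i$. By (A) and (B), $kq(\tau)\to\deg\tau$ for $\tau\in\mathcal T$. Also, the degree of a linear combination of such $\tau$ is the largest degree of a term. We show that there is a dominant vector $\xi$ with

$$\deg(z\otimes\chi_\lambda)=(\lambda,\xi)\quad\text{on }\mathcal T.\tag{3.2}$$

The function $-\deg$ is a valuation of $R(G/Z)=\mathbb C[Q]^{\mathcal W}$. Extend it to $\mathbb C[Q]$. Then $\deg e^\mu=(\mu,\xi)$ for some $\xi$, which we can make dominant by acting with $\mathcal W$.

For dominant $\mu\in Q$, it follows that $\deg\chi_\mu\le(\mu,\xi)$. Conversely, $e^\mu$ is a root of the monic polynomial $\sum_j(-1)^j[\Lambda^jV_\mu]\,T^{\dim V_\mu-j}$. The $j$-th coefficient has degree at most $j\deg\chi_\mu$, because $\Lambda^jV_\mu\subset V_\mu^{\otimes j}$. So $(\mu,\xi)\le\deg\chi_\mu$. For a general $\tau\in\mathcal T$, apply this to the summands of $\tau^{|Z|}$. This proves (3.2), and $\xi\neq0$ because $(\lambda_i,\xi)=e_i$.

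Returning to level $k$, we have two consequences, both uniform in the weights involved.

**(L1)** For dominant $\mu\in Q$, $\chi_\mu$ is a polynomial in the light fields of degree at most $(1+o(1))(\mu,\xi)/k$.

**(L2)** A primary occurring in a light monomial $\prod x_i^{m_i}$ of degree $t$ has the form $J_z\times\nu$, with $z=\prod z_i^{m_i}$ and $(\nu,\xi)\le(1+o(1))kt$.

## 4. The Charge as a Function on the Group

Put $\|v\|=\max_{\sigma\in\mathcal W}(\sigma v,\xi)$ and $\ell(g)=(\bar g,\xi)$. Both are positive away from the origin. By (F1) and (F3), $\ell(gh)\le\ell(g)+\ell(h)$. By the same results, applied to large multiples of the weights,

$$g\in C(g')C(u)\ \Longrightarrow\ \bar g\in\mathcal W_{\rm aff}(\bar g'+v)\ \text{ for some }v\text{ with }\|v\|\le\ell(u).\tag{4.1}$$

Let $\mathbb G=G\times P/Q$, with center $\Gamma=Z\times P/Q$. Set $\ell=\infty$ outside the identity component. A primary $\lambda$ defines a conjugacy class $(\lambda/k,[\lambda])$ of $\mathbb G$. We normalize Lebesgue measure on the space of classes $\mathcal A\times P/Q$ so that a region of volume $V$ contains asymptotically $Vk^n$ primaries.

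**The limit.** Let $\lambda$ and $\lambda'$ be primaries in the same class modulo $Q$. Remove the common part of their affine Dynkin labels. This leaves weights $\alpha,\alpha'$ of a level $K\le C\,\mathrm{dist}(\lambda,\lambda')$.

At level $K$, $\alpha'$ occurs in $\alpha\times\mu$ for some $\mu\in Q$. By (F2), $\lambda'$ then occurs in $\lambda\times\mu$ at level $k$. So (L1) gives
$$|q(\lambda)-q(\lambda')|\le C\,\mathrm{dist}(\lambda,\lambda')/k.$$
By the Arzelà–Ascoli theorem we may assume that $q$ converges uniformly to a continuous class function $f$ on $\mathbb G$. It satisfies

$$f(gh)\le f(g)+f(h),\qquad 0\le f\le\ell .\tag{4.2}$$

The second inequality is (L1). For the first, it suffices by (F3) to treat triples of rational alcove points. Such a triple is realized by a fusion rule with weights in $Q$. Using (F2), add many copies of that rule, one fixed triple $(\lambda_1,\lambda_2,\lambda_1+\lambda_2)$ in the required classes, and a vacuum triple of bounded level. This gives fusion rules at level $k$ that converge to the given triple.

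Let $\Gamma_0$ be the subgroup of $\Gamma$ on which $f$ vanishes. It contains the limits of the light fields. Let $p_j\in\mathbb G$ represent the limit of $y_j$, so that $f(p_j)=a_j$.

For a monomial $Y=y_{j_1}\cdots y_{j_m}$, including $Y=1$, call $a(Y)=a_{j_1}+\dots+a_{j_m}$ its *heavy charge*. We assign the same heavy charge to $Y$ times any light monomial. Heavy charges form a discrete set independent of $k$. Define

$$f_Y(g)=a(Y)+\min\{\ell(u):\ g\in\Gamma_0\,C(p_{j_1})\cdots C(p_{j_m})\,u\}.$$

On each component of $\mathbb G$ this function is continuous or identically infinite, and $f\le f_Y$ by (4.2).

Suppose that primaries occurring in monomials $x^\alpha Y$ of degree at most $d+o(1)$ converge to $g$. Then $f_Y(g)\le d$, by (L2) and (F3). Together with (A), this gives

$$f=\min_Yf_Y,\tag{4.3}$$

where only finitely many $Y$ matter.

**Volumes.** Let $B_t=\{v:\|v\|\le t\}$. For small $t$, (4.3) shows that $\{f\le t\}=\Gamma_0\{\ell\le t\}$. This set has volume
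$$M(t)=|\Gamma_0|\operatorname{vol}(B_t)/|\mathcal W|,$$
which is proportional to $t^n$. By (A) and (B), there are asymptotically $M(t)k^n$ light monomials of degree $\le t$.

For $g\in\mathbb G$, let $U_t^\pm(g)$ be the union of the $\Gamma_0$-translates of the classes of $e(\bar g\pm v)$, $v\in B_t$, taken in the component of $g$. For small $t$ its volume is $m(g)M(t)$, where

$$m(g)=\frac{|\mathcal W|}{|\mathcal W_g|\,|\Gamma_0^g|}.$$

Here $\mathcal W_g$ is the stabilizer of $\bar g$ in $\mathcal W_{\rm aff}$, and $\Gamma_0^g\subset Z\times\{0\}$ is the stabilizer of the class of $g$ in $\Gamma_0$. For central $g$ we have $m(g)=1$, while

$$m(g)>1\quad\text{if }g\text{ is not central}.\tag{4.4}$$

Indeed, for non-central $g$ the ratio $|\mathcal W|/|\mathcal W_g|$ is at least $2$. This settles $G_2$, $F_4$ and $E_8$, which have trivial center.

For $D_n$, $E_6$ and $E_7$, deleting nodes from the extended Dynkin diagram shows that the ratio is at least $2n$, $27$ and $56$ respectively. Each of these exceeds $|Z|$.

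For $B_n$ the nontrivial simple current $J=k\omega_1$ lies in $Q$. If $\Gamma_0^g$ were nontrivial, then $q(J)\to0$, and $J^2=1$ would contradict (B).

**Duality.** Let $\hat c$ now denote the limiting value, and let $f(g_*)=\hat c$. By (4.2), $f\ge\hat c-t$ on $U_t^-(g_*)$. The symmetry in (C) then gives $m(g_*)M(t)\le M(t)$. So $g_*$ is central, by (4.4).

Now $f(g)+f(g_*g^{-1})\ge\hat c$ for all $g$. The map $g\mapsto g_*g^{-1}$ preserves volume, so by (C) the left side has mean $\hat c$. Hence

$$f(g)+f(g_*g^{-1})=\hat c\quad\text{for all }g.\tag{4.5}$$

**A counting bound.** Let $g_1,\dots,g_r$ lie in distinct $\Gamma_0$-orbits of classes, with $f(g_i)=b$. Let $\mathcal Y$ be a set of monomials in the heavy fields, all of heavy charge $b$. Suppose that $f_Y(g_i)>b$ for all $i$ and all $Y\notin\mathcal Y$. Then

$$\sum_i m(g_i)\le|\mathcal Y|.\tag{4.6}$$

To prove this, take $t$ so small that the sets $U_t^+(g_i)$ are disjoint and that $f_Y>b+2t$ on their union $U$ for all $Y\notin\mathcal Y$. Project $F$ onto the span of the primaries in $U$, discarding all other primaries.

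The primaries in $U$ have charge at most $b+t+o(1)$. So the monomials of at most this degree project onto their span. A monomial $x^\alpha Y$ with $Y\notin\mathcal Y$ projects to zero. Each $Y\in\mathcal Y$ contributes at most $(M(t)+o(1))k^n$ monomials. Comparing dimensions gives (4.6).

## 5. Heavy Fields and the Center

Put
$$f_\Gamma(g)=\min_{\gamma\in\Gamma}\,[\,f(\gamma)+\ell(\gamma^{-1}g)\,].$$
This is a continuous subadditive class function with $f\le f_\Gamma\le\ell$, and it equals $f$ on $\Gamma$. In this section we prove

$$f=f_\Gamma .\tag{5.1}$$

Call $y_j$ *exceptional* if $a_j<f_\Gamma(p_j)$. In that case $p_j$ is not central. If $Y$ contains no exceptional field, then $f_\Gamma\le f_Y$. So by (4.3) it is enough to show that no field is exceptional.

Suppose otherwise. Let $y_1$ be an exceptional field with the smallest limiting charge $a$, and let $\mathcal Y$ be the set of all exceptional fields with limiting charge $a$. The bound (4.6) applies at $p_1$ with this $\mathcal Y$. By (4.4), $\mathcal Y$ contains a second field $y_2$. We show that the relations of the chiral ring do not allow this.

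**The heavy relations.** Let $R_j$ be the relation belonging to $y_j$. For large $k$ its terms have heavy charge at most $1-a_j$. Let $\bar R_j(x,y)$ be the sum of the terms attaining this bound. We claim that

$$\text{for generic }x\in\mathbb C^n,\text{ the equations }\bar R_j(x,y)=0\text{ force }y=0.\tag{5.2}$$

Let $\bar W$ be the part of $W^o$ of heavy charge $1$. The leading part of $\bar R_j$, meaning its terms of degree exactly $1-w_j$, is $\partial\bar W/\partial y_j$. All these polynomials are homogeneous in $y$ for suitable positive rational weights.

Having no nonzero solution is an open condition on the coefficients of such a system. Rescaling the variables by their degrees makes the lower terms arbitrarily small. So it suffices to prove (5.2) for the polynomials $\partial\bar W/\partial y_j$.

Suppose these have a common zero $y\ne0$ for every $x$. Weighted projective space is compact, so some irreducible component $\Sigma$ of the set of such pairs $(x,y)$ maps onto $\mathbb C^n$. Euler's identity gives $\bar W=0$ on $\Sigma$. Thus $d\bar W=\sum_i\partial_{x_i}\bar W\,dx_i$ restricts to zero on $\Sigma$. The projection $\Sigma\to\mathbb C^n$ is generically submersive, so every $\partial_{x_i}\bar W$ vanishes on $\Sigma$.

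Therefore $\bar W$ has a critical point $(0,y)$ with $y\ne0$. The remaining terms of $W^o$ have heavy charge bounded away from $1$, so for large $k$ they vanish to at least second order at $x=0$. Then $(0,y)$ is a critical point of $W^o$, which is impossible. This proves (5.2).

**The case $a=\frac12$.** For the fields with $a_j=\frac12$, the relations have the form

$$R_j=\sum_{a_i=1/2}H_{ji}(x)\,y_i+(\text{terms in the light fields and the fields with }a_i<\tfrac12).$$

The entries $H_{ji}$ have degree $o(1)$. All other $\bar R_j$ have heavy charge strictly between $\frac12$ and $1$, so they vanish when only the fields with $a_i=\frac12$ are nonzero among the $y$'s. By (5.2), $\Delta(x)=\det H(x)$ is therefore a nonzero polynomial, of degree $o(1)$.

For each $y\in\mathcal Y$, it follows that $\Delta y$ equals in $F$ a polynomial of degree at most $\frac12+o(1)$ containing no exceptional field. Now repeat the proof of (4.6) at $p_1$. The light multiples of $\Delta y$ of degree at most $\frac12+t+o(1)$ project to zero.

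Among light polynomials of degree at most $t+o(1)$, the multiples of $\Delta$ have codimension $o(k^n)$. So the image of the projection has dimension $o(k^n)$. But $U$ contains at least $ck^n$ primaries, a contradiction.

**The case $a<\frac12$.** Put $b=2a<1$ and let $i\in\{1,2\}$. We will turn the products $y_1y_i$ into relations. The first step is to show that

$$\text{each }g\in C(p_1)C(p_i)\text{ has }f_Y(g)\le b\text{ for some }Y\text{ with }a(Y)<b.\tag{5.3}$$

Suppose that (5.3) fails at $g$. By continuity it fails at all nearby points of $C(p_1)C(p_i)$. At these points $f\le b$ by (4.2) and $f\ge b$ by (4.3).

The set of classes in $C(p_1)C(p_i)$ is connected, and it is infinite by (F4). So there are infinitely many such nearby classes. This contradicts (4.6), applied with the set of all heavy monomials of heavy charge $b$.

Next we need an identity in $R(G)$. The pairing $D(hh')$ is nondegenerate on the fraction field of $\mathbb C[Q]$, viewed as a vector space over its field of $\mathcal W$-invariants. Choose dual bases and clear denominators. This gives fixed elements $\eta_l,\eta_l'\in\mathbb C[Q]$ and $0\ne E\in R(G/Z)$ such that $Eh=\sum_lD(h\eta_l')\,\eta_l$ for all $h\in\mathbb C[Q]$. Hence, for $\beta\in Q$ and $\lambda\in P$,

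$$E\,D(e^{\lambda+\beta})=\sum_lD(e^\beta\eta_l')\,D(e^\lambda\eta_l).\tag{5.4}$$

By (L1), $E=E(x)$ is a nonzero light polynomial of degree $o(1)$.

Let $\nu$ occur in $y_1y_i$, and suppose that $\nu\to g$ along a subsequence. By (5.3) and (4.1), there are a point $g'$ in the same component, a vector $v$ and a heavy charge $a'<b$ with

$$f(g')\le a',\qquad \|v\|\le b-a',\qquad \bar g\in\mathcal W_{\rm aff}(\bar g'+v).$$

Choose primaries $\lambda\to g'$. By (F1), $\nu=\pm D(e^{\lambda+\beta})$ for some $\beta\in Q$ with $\beta/k\to v$.

In (5.4), the factor $D(e^\beta\eta_l')$ is a light polynomial of degree at most $b-a'+o(1)$, by (L1). The factor $D(e^\lambda\eta_l)$ is a combination of primaries at bounded distance from $\lambda$ and in the same class. It is therefore a polynomial of degree at most $a'+o(1)$. So $E\nu$ is a polynomial of degree at most $b+o(1)$ whose terms all have heavy charge $<b$.

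Every sequence of such $\nu$ has a convergent subsequence, so this holds uniformly in $\nu$. Summing over $\nu$, we obtain a relation in $F$ of degree at most $b+o(1)$:

$$E(x)\,y_1y_i+(\text{terms of heavy charge}<b)=0 .$$

Write this relation in the form (2.1). The relations belonging to light fields do not appear, because their degrees tend to $1>b$. Since heavy charges are discrete, the coefficient of $R_j$ has heavy charge at most $b-(1-a_j)$ for large $k$. Taking the terms of heavy charge exactly $b$ gives

$$E(x)\,y_1y_i\in(\bar R_j)\qquad(i=1,2).$$

Fix a generic $x$, and let $\mathcal J\subset\mathbb C[y]$ be the ideal generated by the $\bar R_j(x,y)$. It is homogeneous, has $N-n$ generators in $N-n$ variables, and vanishes only at the origin. It contains $y_1^2$ and $y_1y_2$.

Each generator has heavy charge at least $\frac12>a$, so none has a constant term or a term linear in $y_1$ or $y_2$. Let $\mathfrak m$ be the ideal of the origin. On the $(y_1,y_2)$-plane, $\mathfrak m\mathcal J$ vanishes to third order. Hence $y_1^2$ and $y_1y_2$ are linearly independent in $\mathcal J/\mathfrak m\mathcal J$, and they belong to a generating set of $\mathcal J$ with at most $N-n$ elements.

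Both vanish on the hyperplane $y_1=0$. That hyperplane has dimension $N-n-1$, and at most $N-n-2$ equations remain. So $\mathcal J$ vanishes on a curve, contradicting (5.2). This completes the proof of (5.1).

## 6. The Poincaré Polynomial

For $z\in Z$, the function $g\mapsto\ell(z^{-1}g)$ is affine on $\mathcal A$. By (5.1), on each component of $\mathbb G$ the function $f$ is a minimum of finitely many affine functions, so it is concave. By (4.5) it is also convex. It is therefore affine, and equals one of the functions in the minimum:

$$f(g,\chi)=d_\chi+\ell(z_\chi^{-1}g),\qquad\chi\in P/Q,\tag{6.1}$$

for some constants $d_\chi\ge0$ and $z_\chi\in Z$.

Since $f(1)=0$, we have $f=\ell$ on the identity component. Then (4.5) and (6.1) show that $\ell(g)+\ell(zg^{-1})$ is constant for some $z\in Z$. Taking $g=1$ shows that $z\ne1$, since $\ell$ is not identically zero. This already excludes $G_2$, $F_4$ and $E_8$.

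For the other groups, write $\bar z=\omega_j$. Let $\sigma_j$ be the longest element of the stabilizer of $\omega_j$ in $\mathcal W$. On the alcove, $g\mapsto zg^{-1}$ is the map $v\mapsto\omega_j-\sigma_jv$. The constancy just found says that $\sigma_j\xi=\xi$.

The element $\sigma_j$ sends every simple root other than $\alpha_j$ to a negative root, and $\xi$ is dominant. So $\xi$ is orthogonal to these roots, and

$$\xi\text{ is a positive multiple of }\omega_j,\text{ with }j\text{ special}.\tag{6.2}$$

Let $\kappa_0,\dots,\kappa_n$ be the values of $(v,\xi)$ at the vertices of $\mathcal A$. The Hermite–Genocchi formula for the integral over a simplex gives

$$u^n\int_{\mathcal A}e^{-u(v,\xi)}\,dv=\text{const}\cdot\oint\frac{e^{-u\zeta}\,d\zeta}{\prod_i(\zeta-\kappa_i)}=\sum_\kappa\pi_\kappa(u)\,e^{-\kappa u}.$$

Here $\kappa$ runs over the distinct values. The polynomial $\pi_\kappa$ has degree exactly one less than the multiplicity of $\kappa$.

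Now divide (2.2) by the number of primaries and let $k\to\infty$. Each of the $n$ light fields contributes a factor $(1-e^{-u})/u$. Using (6.1) on the left side, we find

$$\Big(\sum_\kappa\pi_\kappa(u)e^{-\kappa u}\Big)\Big(\sum_\chi e^{-d_\chi u}\Big)\prod_{\text{heavy}}(1-e^{-a_ju})=\text{const}\cdot(1-e^{-u})^n\prod_{\text{heavy}}(1-e^{-(1-a_j)u}).$$

Finite sums of real exponentials form an integral domain, and $u$ is transcendental over it. The right side has degree zero in $u$ over this domain. So every $\pi_\kappa$ is constant, and **the numbers $\kappa_0,\dots,\kappa_n$ are distinct.**

By (6.2), this fails in every remaining case. In Bourbaki's numbering:

| $G$ | $j$ | Two vertices $v$ of $\mathcal A$ | Common value of $(v,\omega_j)$ |
|---|---|---|---|
| $Spin(2n+1)$, $n\ge3$ | $1$ | $\omega_2/2,\ \omega_n$ | $1/2$ |
| $Spin(2n)$, $n\ge4$ | $1$ | $\omega_{n-1},\ \omega_n$ | $1/2$ |
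| $Spin(2n)$, $n\ge4$ | $n-1$ or $n$ | $\omega_1,\ \omega_2/2$ | $1/2$ |
| $E_6$ | $1$ | $\omega_4/3,\ \omega_6$ | $2/3$ |
| $E_7$ | $7$ | $\omega_2/2,\ \omega_4/4$ | $3/4$ |

The case $j=6$ of $E_6$ follows by the diagram symmetry. This contradiction proves the theorem. ∎

As a check, for $SU(n+1)$ with $j=1$ and for $Sp(n)$ with $j=n$ the vertex values are distinct and equally spaced, as the Grassmannian potentials require.

The groups in the table satisfy all the conditions on charges and metric found in [3], at every level. Take $q(\lambda)=(\lambda,\omega_j)$ and $J=k\omega_j$. This charge is subadditive by (F1). We have $N_{\lambda\mu}^{J}=\delta_{\mu,\,J\times\lambda^*}$, and $J\times\lambda^*=k\omega_j-\sigma_j\lambda$ has charge $q(J)-q(\lambda)$. So the charge-conserving fusion rules define a graded Frobenius algebra with the same metric and with a simple current of top charge. What is missing at large level is the superpotential.

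The finitely many exceptions allowed by the theorem do occur. At level one, $Spin(2n+1)$ is presented by $X^4/4-X^2$, $E_6$ by $X^4/4-X$, and $G_2$ by $X^3/3-X^2/2-X$. In the last example the metric changes and there is no nontrivial simple current. So the symmetry argument alone does not exclude $G_2$, $F_4$ and $E_8$ from the presentations considered here.

## 7. Conclusions

Among simple WZW theories, $SU(N)$ and $Sp(N)$ are the only ones whose fusion rules come from a perturbed quasihomogeneous LG model at infinitely many levels. For the other groups with a center, the obstruction is that two vertices of the alcove acquire the same charge, which the LG Poincaré polynomial forbids.

The proof used only the leading parts of the relations $R_i$, and never that their lower terms integrate to a potential. It therefore shows slightly more. For the excluded groups at large level, no filtration of the fusion ring spanned by primaries has a quasihomogeneous Milnor ring as its associated graded ring.

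The argument uses compactness and gives no explicit bound on the exceptional levels. Listing those levels remains open.

## References

[1] E. Verlinde, Nucl. Phys. B300 (1988) 360.

[2] C. Vafa, Mod. Phys. Lett. A6 (1991) 337.

[3] K. Intriligator, *Fusion residues*, Mod. Phys. Lett. A6 (1991) 3543, hep-th/9108005.

[4] D. Gepner, *Fusion rings and geometry*, Commun. Math. Phys. 141 (1991) 381.

[5] M. Bourdeau, E. Mlawer, H. Riggs and H. Schnitzer, *Topological Landau–Ginzburg matter from $Sp(N)_K$ fusion rings*, hep-th/9111020.

[6] D. Gepner and A. Schwimmer, *Symplectic fusion rings and their metric*, Nucl. Phys. B380 (1992) 147.

[7] O. Aharony, *Generalized fusion potentials*, hep-th/9301118.

[8] P. Di Francesco and J.-B. Zuber, *Fusion potentials I*, hep-th/9211138.

[9] E. Mlawer, H. Riggs and H. Schnitzer, *Integrable N=2 Landau–Ginzburg theories from quotients of fusion rings*, hep-th/9310082.

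[10] P. Bouwknegt and D. Ridout, *Presentations of Wess–Zumino–Witten fusion rings*, hep-th/0602057.

[11] V. Braun, *Fusion rings at prime height are complete intersections*, arXiv:2612.33787.

[12] C. Hertling, *Frobenius Manifolds and Moduli Spaces for Singularities*, Cambridge University Press (2002).

[13] M. Walton, Nucl. Phys. B340 (1990) 777; A. Beauville, *Conformal blocks, fusion rules and the Verlinde formula*, alg-geom/9405001.

[14] Y. Laszlo and C. Sorger, Ann. Sci. École Norm. Sup. 30 (1997) 499; C. Manon, *The algebra of conformal blocks*, J. Eur. Math. Soc. 20 (2018) 2685.

[15] E. Meinrenken and C. Woodward, J. Diff. Geom. 50 (1998) 417; C. Teleman and C. Woodward, Ann. Inst. Fourier 53 (2003) 713; P. Belkale and S. Kumar, *The multiplicative eigenvalue problem and deformed quantum cohomology*, arXiv:1310.3191.

[16] R. Guralnick and G. Malle, *Products and commutators of classes in algebraic groups*, arXiv:1302.0182, Corollary 8.1.

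[17] D. Ragozin, *Central measures on compact simple Lie groups*, J. Funct. Anal. 10 (1972) 212.

[18] M. Kreuzer and H. Skarke, *On the classification of quasihomogeneous functions*, Commun. Math. Phys. 150 (1992) 137.
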